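\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\bS{\mathbb S}
\def\cR{\mathcal R}
\def\cE{\mathcal E}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\fm{\mathfrak m}
\def\ve{\varepsilon}
\def\na{\nabla}
\def\p{\partial}
\def\dv{\operatorname{div}}

\begin{document}
\title{\bf\normalsize LERAY'S INEQUALITY IN GENERAL DOMAINS: NECESSITY OF THE FLUX CONDITION AND THE SHARP COST OF HOPF'S EXTENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy method for the Navier--Stokes equations with a prescribed boundary velocity rests on Leray's inequality, which holds when the flux through each boundary component is zero. We prove the converse in arbitrary domains of any dimension, even for the one-sided form of the inequality. This answers a question going back to Takeshita. Earlier results required a round sphere separating the boundary components. For zero fluxes, we find the exact exponential growth rate of the smallest extension satisfying the inequality with constant $\ve$. The rate vanishes only if the normal velocity is that of a rigid motion. As a consequence, we classify the flows for which the background method gives a viscosity-independent bound on the dissipation. For flow past a body, or through a rough channel, its best bound is in general exponential in the Reynolds number.
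\end{abstract}

\tableofcontents

\section{Introduction}

We study the Navier--Stokes system
\begin{equation}\label{NS}
\p_tu+u\cdot\na u+\na p-\nu\Delta u=0,\qquad \dv u=0\qquad\text{in }\Omega\subset\R^n,
\end{equation}
with a smooth, time-independent boundary velocity:
\begin{equation}\label{BC}
u=g\qquad\text{on }\Gamma=\p\Omega.
\end{equation}
Here $n\ge2$ and $\Omega$ is a bounded, connected, smooth domain. Its boundary consists of an outer component $\Gamma_0$ and the boundaries $\Gamma_1,\dots,\Gamma_I$ of $I\ge0$ holes. We write $\Phi_i$ for the outward flux of $g$ through $\Gamma_i$. Incompressibility requires only that $\sum_i\Phi_i=0$, which is assumed throughout.

\subsection*{Notations}

The norm and scalar product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. For an open set $U$, we let $X(U)$ be the space of solenoidal fields in $C_c^\infty(U;\R^n)$. The strain of a field $a$ is $\bS a=\frac12(\na a+\na^Ta)$. The rigid motions $r(x)=b+Ax$, $A^T=-A$, form a finite-dimensional space $\cR$, on which we fix a norm $|r|$. For matrix fields, $(\dv W)_i=\p_kW_{ik}$, with summation over repeated indices. We use the scaled norms
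\[
\|\phi\|_{k,s}=\sum_{l=0}^ks^l\|\na^l\phi\|_{L^\infty}.
\]
The distance to $\Gamma$ is $d$, and $N=\na d$ is the inner normal. For a field $h$ on $\Gamma$, $h_\perp=-h\cdot N$ is its outward normal component and $h_{\rm tan}$ is its tangential part. Constants $C,c>0$ may change from line to line. They never depend on the extension $a$ or on $\ve,\nu,\delta,s$. We write $A\simeq B$ if $cB\le A\le CB$.

\subsection{Leray's inequality and the background method}

Let $\cE(g)$ be the set of solenoidal fields in $H^1(\Omega)$ with trace $g$. If $u$ is a smooth solution of \eqref{NS}--\eqref{BC} and $a\in\cE(g)$, then $v=u-a$ satisfies $\frac12\frac{d}{dt}\|v\|^2+E_a(v)=0$, where
\[
E_a(v)=\nu\|\na v\|^2+Q_a(v)+\nu(\na a,\na v)+(a\cdot\na a,v),\qquad Q_a(v)=\int v\cdot\bS a\,v\,dx.
\]
This identity gives an a priori bound once $Q_a$ can be absorbed by the viscous term.

\begin{definition}
For a solenoidal $a\in H^1_{\rm loc}(U)$, let $\kappa(a)$ and $\kappa^*(a)$ be the least numbers in $[0,\infty]$ such that
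\[
-Q_a(v)\le\kappa(a)\|\na v\|^2,\qquad |Q_a(v)|\le\kappa^*(a)\|\na v\|^2\qquad\text{for all }v\in X(U).
\]
Unless stated otherwise, $U=\Omega$. We say that \emph{Leray's inequality} holds for $g$ if $\inf_{\cE(g)}\kappa^*=0$. The \emph{cost} of the constant $\ve>0$ is
\[
\cC(\ve)=\inf\{\|\na a\|^2:\ a\in\cE(g),\ \kappa(a)\le\ve\}.
\]
\end{definition}

Leray \cite{Leray} and Hopf \cite{Hopf} showed that the inequality holds under the \emph{flux condition} $\Phi_0=\dots=\Phi_I=0$. Hopf's cut-off gives $\cC(\ve)\le e^{C/\ve}$. Takeshita \cite{Tak} asked whether the flux condition is also necessary. A second question is whether a better extension can avoid the exponential.

The second question governs the background method of Doering and Constantin \cite{DC,FAW}. For $n=2,3$, the long-time average of $\nu\|\na u\|^2$ is at most
\begin{equation}\label{D}
\cD(\nu)=\inf_{a\in\cE(g),\ \beta>0}\ \sup_{v\in X(\Omega)}\big\{\nu\|\na(a+v)\|^2-\beta E_a(v)\big\}.
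\end{equation}
This is the best bound that the method can give, over all background flows $a$ and all balance parameters $\beta$.

\subsection{Main results}

Our first theorem answers Takeshita's question.

\begin{theorem}\label{T1}
\begin{itemize}
\item[(i)] There is $C=C(\Omega)$ such that
\[
C^{-1}\sum_i|\Phi_i|\le\inf_{\cE(g)}\kappa\le\inf_{\cE(g)}\kappa^*\le C\sum_i|\Phi_i|.
\]
In particular, Leray's inequality holds if and only if every $\Phi_i$ is zero.
\item[(ii)] Let $U\subset\R^n$ be any connected open set, and let $\chi\in C^\infty(\R^n)$ have a gradient with compact support in $U$. Then every solenoidal $a\in H^1_{\rm loc}(U)$ satisfies
\[
\Big|\int_Ua\cdot\na\chi\,dx\Big|\le C_{U,\chi}\,\kappa(a).
\]
\end{itemize}
\end{theorem}

The next statement involves a constant of the half-space and a seminorm of the data:
\begin{align}
\Lambda&=\sup\Big\{\int_{\R^n_+}\frac{V_1V_n}{x_n^2}\,dx:\ V\in X(\R^n_+),\ \|\na V\|=1\Big\},\label{Lam}\\
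\fm(g)&=\sup\Big\{\int_\Gamma\chi g_\perp:\ \chi\in C^\infty(\Gamma),\ \int_\Gamma|\na_\Gamma\chi|\le1,\ \int_\Gamma\chi r_\perp=0\ \ \forall r\in\cR\Big\}.\label{m}
\end{align}
We shall see that $0<\Lambda\le2$. Under the flux condition $\fm(g)$ is finite, and it is zero exactly when $g_\perp=r_\perp$ for some $r\in\cR$.

\begin{theorem}\label{T2}
Assume the flux condition.
\begin{itemize}
\item[(i)] $\displaystyle\lim_{\ve\to0}\ve\log\big(1+\cC(\ve)\big)=3\Lambda\,\fm(g)$.
\item[(ii)] If $\fm(g)=0$ and $g$ is not the trace of a rigid motion, then $\cC(\ve)\simeq\ve^{-1}$ for small $\ve$.
\end{itemize}
Both assertions remain true if $\kappa$ is replaced by $\kappa^*$ in the definition of $\cC$.
\end{theorem}

\begin{theorem}\label{T3}
Let $n=2,3$, and suppose that $g$ is not the trace of a rigid motion. As $\nu\to0$:
\begin{itemize}
\item[(i)] if some $\Phi_i\ne0$, then $\cD(\nu)=\infty$ for all small $\nu$;
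\item[(ii)] if all $\Phi_i=0$ and $\fm(g)>0$, then $\cD(\nu)=\exp\big((3\Lambda\fm(g)+o(1))/\nu\big)$;
\item[(iii)] if all $\Phi_i=0$ and $\fm(g)=0$, then $\cD(\nu)\simeq1$.
\end{itemize}
\end{theorem}

Finally we consider flow with a prescribed flux through a periodic pipe or channel. In this setting $\Omega$ is a smooth connected domain with nonempty boundary. It is invariant under a lattice $\mathbb L$ of translations containing a multiple of $e_1$, and $\overline\Omega/\mathbb L$ is compact. All fields are periodic and integrals are taken over one cell. In \eqref{D}, the field $a$ now vanishes on $\Gamma$ and has $\int a_1=1$, while the test fields have $\int v_1=0$. We call the resulting quantity $\cD_\#(\nu)$.

\begin{theorem}\label{T4}
Let $n=2,3$ and let $\nu$ be small. If some periodic rigid motion $r$ is tangent to $\Gamma$ and has $\int r_1\ne0$, then $\cD_\#(\nu)\le C$. Otherwise $\cD_\#(\nu)\ge e^{c/\nu}$.
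\end{theorem}

\begin{remark}
\begin{itemize}
\item Theorem \ref{T1}(ii) needs neither regularity nor boundedness. It covers rough domains, exterior domains and domains with outlets.
\item The constant $\Lambda$ depends only on $n$. We do not know a closed formula for it.
\item The lower bounds concern extensions and the method built on them. They do not assert that steady solutions fail to exist, or that actual flows dissipate exponentially much.
\end{itemize}
\end{remark}

\subsection{Influence of the normal velocity on the energy bound}

The three regimes in Theorem \ref{T3} are separated by $g_\perp$ alone. Here are two examples.
\begin{itemize}
\item[(i).] \emph{Flow past a body.} Let $g=0$ on the body $\Gamma_1$ and $g=e_1$ on a container $\Gamma_0$ with no continuous symmetry. If $g_\perp=r_\perp$, then $r-e_1$ is tangent to $\Gamma_0$, so $r=e_1$. This field is not tangent to the compact surface $\Gamma_1$. Hence $\fm(g)>0$, whatever the shape of the body, and no background flow gives a bound that is polynomial in $1/\nu$.
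\item[(ii).] \emph{Rough walls.} In a channel which is periodic in $n-1$ directions, the periodic rigid motions are translations. Theorem \ref{T4} therefore gives an exponential lower bound unless both walls are invariant in a common direction that is not orthogonal to $e_1$.
\end{itemize}

\subsection{Difficulties, outline of the proof and related works}

\subsubsection*{Difficulties and corresponding strategies}

Three obstacles have to be overcome.
\begin{itemize}
\item[(i).] The known obstructions average the extension over rotations, which is impossible in a general domain. We use no symmetry. We show instead that $\kappa(a)$ controls the strain of $a$ locally, in a norm of order $-2$.
\item[(ii).] The hypothesis is one-sided and the test fields are solenoidal. A pair of oscillating fields detects any one direction of the strain, up to a remainder with the wrong sign. We absorb that remainder by working at all scales at once. Since the strain is traceless, a lower bound for it then implies an upper bound.
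\item[(iii).] The exact rate requires matching estimates for every extension. We average a nearly optimal field for \eqref{Lam} over boundary points and over scales. This shows that a layer $s<d<es$ can carry a tangential flux density of at most about $\kappa(a)/\Lambda$.
\end{itemize}

\subsubsection*{Outline of the proof}

The central estimate is Proposition \ref{Prig}. It says that, on average at distance $d$ from the wall, $a$ differs from one rigid motion by $O(\kappa(a)/d)$. Rigid motions have no flux through closed surfaces, and this gives Theorem \ref{T1}. If $g_\perp$ is not rigid, fluid must be transported along the wall. By (iii) this takes about $\Lambda\fm(g)/\ve$ layers. The innermost layer has thickness $\delta\approx e^{-\Lambda\fm(g)/\ve}$ and Dirichlet integral about $\delta^{-3}$. A Hopf extension with an optimized wall current attains this rate.

\subsubsection*{Some related works}

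Takeshita \cite{Tak} proved that the flux condition is necessary in annular domains; see also \cite{Kob,KY}. The most general earlier result that we know is due to Farwig, Kozono and Yanagisawa \cite{FKY}. They show that Leray's inequality forces the flux through any round sphere in $\Omega$ to vanish. For the one-sided inequality, Takeshita's example treats inflow. Outflow was treated by Heywood \cite{Hey} and Galdi \cite{Gal14}, again in annular geometry. Korobkov, Pileckas and Russo \cite{KPR} solved the steady plane and axisymmetric problems for arbitrary fluxes, by a method which does not use the inequality.

Viscosity-independent dissipation bounds are known for shear flow \cite{DC}, flat channels \cite{CD}, tangential boundary data \cite{Wang} and helical pipes \cite{Kum20}. The upper bounds in Theorem \ref{T3}(iii) and Theorem \ref{T4} follow the argument of those papers. Kerswell's bound for rough channels was withdrawn in a corrigendum \cite{Ker}, which describes the difficulty as a limitation of the background method. Theorem \ref{T4} proves that no choice of background flow removes it. Gallet, Doering and Spiegel \cite{GDS} and Kumar \cite{Kum22} showed that the method fails for Taylor--Couette flow with suction, and \cite{Kum22} raises the question of its range of applicability. A different limitation, in convection, was proved by Nobili and Otto \cite{NO}.

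Several of our tools are classical. The oscillating pair in Lemma \ref{Lwave} is Nash's spiral \cite{Nash}. Lemma \ref{Ldiv} is Belinfante's symmetrization; see \cite{IO} for a stronger statement. Chains of cubes are a standard device in proofs of Korn's inequality. Form bounds with unconstrained test functions were characterized by Maz'ya and Verbitsky \cite{MV}. The logarithmic cut-off is Hopf's, and we write it as a current along the curved wall in normal coordinates, as is done for a plane strip in \cite{LPY}.

Section \ref{S2} collects the preliminary material. Section \ref{S3} contains the construction, the rigidity estimate and the proof of Theorem \ref{T1}. Theorems \ref{T2}--\ref{T4} are proved in Section \ref{S4}.

\section{Preliminary}\label{S2}

\subsection{Normal coordinates and the Hardy inequality}

Fix $d_0>0$ such that $(z,t)\mapsto z+tN(z)$ is a diffeomorphism of $\Gamma\times[0,d_0]$ onto the collar $\{d\le d_0\}$. Its inverse is $x\mapsto(\pi x,d(x))$. Functions and fields on $\Gamma$ are extended to the collar by composition with $\pi$. We use Hardy's inequality
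\begin{equation}\label{Hardy}
\|w/d\|\le C\|\na w\|,\qquad w\in C_c^\infty(\Omega).
\end{equation}
In the half-space it holds with $C=2$, and therefore $\Lambda\le2$.

\begin{lemma}\label{LHardy}
Let $j$ be a smooth tangent field on $\Gamma$. There is $C=C(\Omega,j)$ with the following property. For each $\tau>0$ there is $d_1>0$ such that all $w\in C_c^\infty(\{0<d<d_1\};\R^n)$ satisfy
\[
\Big|\int\frac{(w\cdot j)(w\cdot N)}{d^2}dx\Big|\le(\Lambda\|j\|_{L^\infty}+\tau)\|\na w\|^2+C\|\na w\|\,\|\dv w\|.
\]
\end{lemma}

\begin{proof}
First let $w\in C_c^\infty(\R^n_+;\R^n)$, and let $j$ be constant and orthogonal to $e_n$. Take a cube in $\R^n_+$ containing the support of $w$. Bogovskii's theorem \cite[Theorem III.3.1]{Galdi} gives a smooth field $b$, compactly supported in this cube, with $\dv b=\dv w$ and $\|\na b\|\le C_n\|\dv w\|$. The constant is invariant under scaling. After an orthogonal change of the tangential variables, \eqref{Lam} applies to $w-b$, with either sign. The terms containing $b$ are bounded by Hardy's inequality. Hence
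\begin{equation}\label{flat}
\Big|\int\frac{(w\cdot j)w_n}{x_n^2}dx\Big|\le|j|\big(\Lambda\|\na w\|^2+C_n\|\na w\|\,\|\dv w\|\big).
\end{equation}

Now choose smooth functions $\beta_m$ on $\Gamma$, with supports of diameter at most $h$ and with $\sum\beta_m^2=1$. Let $d_1\le h$ and $w_m=\beta_mw$. On the support of $w_m$, the fields $j$ and $N$ are constant up to $O(h)$. There we can also use normal coordinates whose last coordinate is $d$ and whose differential is within $O(h)$ of a rotation. By \eqref{flat} and \eqref{Hardy}, the asserted inequality holds for $w_m$ with $Ch$ in place of $\tau$. Moreover,
\[
\sum_m\|\na w_m\|^2\le\|\na w\|^2+C_h\|w\|^2,\qquad \sum_m\|\dv w_m\|^2\le\|\dv w\|^2+C_h\|w\|^2,
\]
and $\|w\|\le Cd_1\|\na w\|$. Sum over $m$, and choose first $h$ and then $d_1$ small.
\end{proof}

\subsection{Other useful lemmas}

\begin{lemma}\label{Lwave}
Let $\varphi\in C_c^\infty(\R^n)$, let $e,f$ be orthonormal vectors, and put $J=e\otimes f-f\otimes e$. For $\lambda\ge1$ there are solenoidal fields $v^1,v^2$, supported in $\operatorname{supp}\varphi$, with $\|\na v^i\|\le C_\varphi\lambda$ and
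\begin{equation}\label{wave}
v^1\otimes v^1+v^2\otimes v^2=\varphi^2e\otimes e+\lambda^{-2}J\na\varphi\otimes J\na\varphi.
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi^1=\lambda^{-1}\varphi\cos(\lambda f\cdot x)$, $\psi^2=\lambda^{-1}\varphi\sin(\lambda f\cdot x)$ and $v^i=J\na\psi^i$. These fields are solenoidal because $J$ is skew. We have $\sum_i\na\psi^i\otimes\na\psi^i=\varphi^2f\otimes f+\lambda^{-2}\na\varphi\otimes\na\varphi$ and $Jf=e$.
\end{proof}

Taking $\varphi\neq0$ supported in $\R^n_+$, $e=(e_1+e_n)/\sqrt2$ and $\lambda$ large, we see that $\Lambda>0$.

\begin{lemma}\label{Ldiv}
Let $K$ be an open cube of side $s$, and let $\phi\in C_c^\infty(K;\R^n)$ be orthogonal to $\cR$ in $L^2$. Then $\phi=\dv R$ for a symmetric matrix field $R\in C_c^\infty(K)$ with $\|R\|_{4,s}\le C_ns\|\phi\|_{5,s}$.
\end{lemma}

\begin{proof}
We may take $K=(0,1)^n$. Fix $\varrho\in C_c^\infty(0,1)$ with integral one. For $f\in C_c^\infty(K)$ with zero mean, put $P_0f=f$ and
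\[
P_kf=\varrho(x_1)\cdots\varrho(x_k)\int f\,dx_1\cdots dx_k,\qquad F_k=\int_0^{x_k}(P_{k-1}f-P_kf)\,dx_k.
\]
Then $F_k\in C_c^\infty(K)$ and $f=\p_kF_k$. The map $f\mapsto F$ is linear and bounded in $C^5$.

Use it to write $\phi_i=\p_kA_{ik}$. The matrix $\int A_{ik}=-\int x_k\phi_i$ is symmetric, since $\phi$ is orthogonal to the rotations. So we can also write $A_{ik}-A_{ki}=\p_lB_{ikl}$ with $B_{ikl}=-B_{kil}$. The tensor $Y_{ikl}=\frac12(B_{ikl}-B_{ilk}-B_{kli})$ is skew in $k,l$, and $Y_{ikl}-Y_{kil}=B_{ikl}$. Hence $R_{ik}=A_{ik}-\p_lY_{ikl}$ has the required properties.
\end{proof}

The last lemma identifies $\fm(g)$ with the least wall current that accounts for the non-rigid part of $g_\perp$.

\begin{lemma}\label{Ldual}
Assume the flux condition. Then $\fm(g)<\infty$, and $\fm(g)=0$ if and only if $g_\perp=r_\perp$ for some $r\in\cR$. For each $\tau>0$ there are $r\in\cR$ and a smooth tangent field $j$ on $\Gamma$ with
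\[
\dv_\Gamma j=(g-r)_\perp,\qquad\|j\|_{L^\infty}\le\fm(g)+\tau.
\]
\end{lemma}

\begin{proof}
Finiteness follows from the $L^1$ Poincar\'e inequality on each $\Gamma_i$. Let $Z$ be the space of smooth $\chi$ orthogonal to all $r_\perp$, $r\in\cR$. As $\cR$ is finite-dimensional, a distribution annihilates $Z$ exactly when it equals some $r_\perp$. This proves the second claim.

The functional $\na_\Gamma\chi\mapsto-\int_\Gamma\chi g_\perp$, $\chi\in Z$, is well defined and has norm $\fm(g)$ with respect to $L^1$. By the Hahn--Banach theorem it is represented by a tangent field $j_0$ with $\|j_0\|_{L^\infty}=\fm(g)$. Then $\dv_\Gamma j_0-g_\perp$ annihilates $Z$, so $\dv_\Gamma j_0=(g-r)_\perp$ for some $r$.

Split $j_0$ by a partition of unity and mollify the corresponding vector densities in charts. This gives smooth fields $j_k$ with $\limsup\|j_k\|_{L^\infty}\le\fm(g)$, such that $f_k=(g-r)_\perp-\dv_\Gamma j_k$ tends to zero in $L^{2n}(\Gamma)$. Each $f_k$ is smooth and has zero mean on every $\Gamma_i$. By elliptic regularity, $\na_\Gamma\Delta_\Gamma^{-1}f_k\to0$ uniformly. Take $j=j_k+\na_\Gamma\Delta_\Gamma^{-1}f_k$ with $k$ large.
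\end{proof}

\section{Leray's inequality and the flux condition}\label{S3}

\subsection{Construction of the extension}

\begin{proposition}\label{Pext}
Assume the flux condition.
\begin{itemize}
\item[(i)] For each $\tau>0$ and all small $\ve$, there is a smooth $a\in\cE(g)$ with
\[
\kappa^*(a)\le\ve,\qquad\|\na a\|^2+\|a\otimes a\|^2\le C_\tau\exp\big(3(\Lambda\fm(g)+\tau)/\ve\big).
\]
\item[(ii)] If $g_\perp=r_\perp$ with $r\in\cR$, then for all small $\ve$ there is a smooth $a\in\cE(g)$ with
\[
\kappa^*(a)\le\ve,\qquad\|\na a\|^2\le C/\ve,\qquad\|a\otimes a-r\otimes r\|^2\le C\ve.
\]
\end{itemize}
\end{proposition}

\begin{proof}
In case (i), take $r,j$ from Lemma \ref{Ldual} with $\Lambda\|j\|_{L^\infty}\le\Lambda\fm(g)+\tau/3$. In case (ii), take $j=0$. Define the tangent field $q=(g-r)_{\rm tan}-j\dv N+(j\cdot\na)N$ on $\Gamma$. In the collar put
\[
P=j+d\,q,\qquad W=P\otimes N-N\otimes P.
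\]
Then $P\cdot N=0$ and $WN=P$. On $\Gamma$ we have
\[
\dv W=q+j\dv N-(j\cdot\na)N-N\dv_\Gamma j=g-r.
\]
Let $\sigma:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[0,d_0)$. Since $W$ is skew,
\begin{equation}\label{a}
a=r+\dv\big(\sigma(d)W\big)=r+\sigma(d)\dv W+\sigma'(d)P
\end{equation}
belongs to $\cE(g)$.

In case (ii), take $\sigma(t)=\sigma_0(t/\delta)$ with a fixed $\sigma_0$ supported in $[0,1)$. Then $a-r$ is supported in $\{d<\delta\}$, and $|a-r|+\delta|\na(a-r)|\le C$. By \eqref{Hardy}, $\kappa^*(a)\le C\delta$. The choice $\delta=c\ve$ proves (ii).

In case (i), let $\ell$ be large. Choose a smooth $\xi:\R\to[0,1]$, supported in $[\sqrt\ell,\ell]$ and equal to $1$ on $[2\sqrt\ell,\ell-\sqrt\ell]$, with $|\xi'|\le2/\sqrt\ell$. Put $L=\int\xi^2=\ell(1+o(1))$ and define $\sigma$ by
\[
\sigma(0)=1,\qquad\sigma'(t)=-\frac{\xi^2}{Lt},\qquad\text{so that}\qquad\sigma''(t)=\frac{\xi^2+2\xi\xi'}{Lt^2}.
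\]
Here $\xi$ and $\xi'$ are evaluated at $\log(1/t)$. Thus $\sigma=1$ for $t\le e^{-\ell}$ and $\sigma=0$ for $t\ge e^{-\sqrt\ell}$. By \eqref{a},
\[
\na(a-r)=\frac{\xi^2}{Ld^2}\,j\otimes N+O\Big(\frac{\ell^{-3/2}+e^{-\sqrt\ell}}{d^2}\Big).
\]
For $v\in X(\Omega)$ put $w=\xi(\log(1/d))\,v$. By \eqref{Hardy},
\[
\|\na w\|\le(1+C\ell^{-1/2})\|\na v\|,\qquad\|\dv w\|\le C\ell^{-1/2}\|\na v\|.
\]
Since $Q_r=0$, Lemma \ref{LHardy} and \eqref{Hardy} give, for large $\ell$,
\[
|Q_a(v)|\le\frac1L\Big|\int\frac{(w\cdot j)(w\cdot N)}{d^2}dx\Big|+C\ell^{-3/2}\|\na v\|^2\le\frac{\Lambda\fm(g)+\tau}{\ell}\|\na v\|^2.
\]
Also $\|\na a\|^2+\|a\otimes a\|^2\le C+C\int_{e^{-\ell}}^1t^{-4}dt\le Ce^{3\ell}$. Take $\ell=(\Lambda\fm(g)+\tau)/\ve$.
\end{proof}

\subsection{Rigidity of an arbitrary extension}

In this subsection $U$ is a connected open set, $a\in H^1_{\rm loc}(U)$ is solenoidal, and $\kappa=\kappa(a)<\infty$.

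\subsubsection{Estimate of the strain}

\begin{lemma}\label{Lstrain}
If $B_{5s}(x_0)\subset U$ and $R\in C_c^\infty(B_s(x_0))$ is a matrix field, then
\[
\Big|\int\bS a:R\,dx\Big|\le C_n\,\kappa\,s^{n-2}\|R\|_{4,s}.
\]
\end{lemma}

\begin{proof}
The inequality $-Q_a(v)\le\kappa\|\na v\|^2$ is preserved by small translations and by averaging. Thus mollifications of $a$ satisfy it for $v\in X(B)$, where $B=B_{4s}(x_0)$. By approximation we may assume that $a$ is smooth on $\overline B$.

Fix an even $\varphi\in C_c^\infty(B_1)$ with $\int\varphi^2=1$. Put $\rho=\varphi^2$ and $\rho_t=t^{-n}\rho(\cdot/t)$. Using the operator norm for matrices, set
\[
M=\sup\big\{t^2|\rho_t*\bS a|(y):\ B_{4t}(y)\subset B\big\}<\infty.
\]
Both $\kappa$ and $M$ are invariant under $a\mapsto t\,a(y+t\,\cdot)$, with the ball $B$ transformed accordingly.

\emph{Step 1.} We claim that if $B_{4t}(y)\subset B$ and $R\in C_c^\infty(B_t(y))$, then
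\begin{equation}\label{step1}
\Big|\int\bS a:R\,dx\Big|\le C_nM\,t^{n-2}\|R\|_{4,t}.
\end{equation}
By scaling, let $y=0$ and $t=1$. Put $t_k=2^{-k-1}$, $R_0=R$ and $R_{k+1}=R_k-\rho_{t_k}*R_k$. All $R_k$ are supported in $B_2$. The operators $f\mapsto f-\rho_t*f$ commute and have norm at most $2$ on $L^1$. Since $\rho$ is even, $\|f-\rho_t*f\|_{L^1}\le Ct^2\|\na^2f\|_{L^1}$. For $k\ge2$ we use the latter bound for the last two factors in $R_k$, and the former for the others. This gives
\[
\|R_k\|_{L^1}\le C\,2^k\,2^{-4k}\|R\|_{4,1},
\]
which is trivially true for $k=0,1$ as well. In particular $R=\sum_k\rho_{t_k}*R_k$ in $L^1$. For $x\in B_2$ we have $B_{4t_k}(x)\subset B_4\subset B$, so $|\rho_{t_k}*\bS a|\le Mt_k^{-2}$ on $B_2$. Therefore
\[
\Big|\int\bS a:R\Big|\le\sum_k\Big|\int(\rho_{t_k}*\bS a):R_k\Big|\le CM\|R\|_{4,1}\sum_k2^{2k-3k},
\]
and \eqref{step1} follows.

\emph{Step 2.} We show that $M\le C_n\kappa$. Take $y,t$ as in the definition of $M$, and scale to $y=0$, $t=1$. Let $A=(\rho*\bS a)(0)$ and let $e$ be a unit vector. Apply the hypothesis to the two fields of Lemma \ref{Lwave} and add the results. The last term of \eqref{wave} is estimated by \eqref{step1}. We obtain
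\[
e\cdot Ae\ge-C_n(\lambda^2\kappa+\lambda^{-2}M).
\]
The matrix $A$ is symmetric, and it is traceless because $\dv a=0$. Hence its largest eigenvalue is at most $n-1$ times the modulus of its smallest one. Taking the supremum over $y$ and $t$, we get
\[
M\le(n-1)C_n(\lambda^2\kappa+\lambda^{-2}M).
\]
Choose $\lambda=\lambda(n)$ large and absorb the last term. Together with \eqref{step1}, this proves the lemma.
\end{proof}

\subsubsection{Approximation by a rigid motion}

Fix $d_*>0$. For $x\in U$ let $s_x=\min\{\operatorname{dist}(x,\p U),d_*\}$, and let $K_x$ be the open coordinate cube inscribed in $B_{s_x/6}(x)$. Let $w_x\ge0$ be a fixed nonzero bump function, translated and scaled to $K_x$. We define $r_x$ as the orthogonal projection of $a$ onto $\cR$ in $L^2(w_x\,dz)$.

For $\phi\in C_c^\infty(K_x;\R^n)$ there is $q\in\cR$ such that $\phi-w_xq\perp\cR$ and $\|w_xq\|_{5,s_x}\le C\|\phi\|_{L^\infty}$. Write $\phi-w_xq=\dv R$ by Lemma \ref{Ldiv}. Then
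\[
(a-r_x,\phi)=(a-r_x,\phi-w_xq)=-\int\bS a:R,
\]
and Lemma \ref{Lstrain} gives
\begin{equation}\label{loc}
|(a-r_x,\phi)|\le C_n\kappa\,s_x^{n-1}\|\phi\|_{5,s_x},\qquad\phi\in C_c^\infty(K_x;\R^n).
\end{equation}

There is $c_n>0$ such that $K_x\cap K_y$ contains a ball of radius comparable to $s_x$ whenever $|x-y|\le c_ns_x$. Use \eqref{loc} at both $x$ and $y$, with $\phi$ equal to $r_x-r_y$ times a bump on that ball. As $r_x-r_y$ is affine, we find
\begin{equation}\label{chain}
|r_x(z)-r_y(z)|\le\frac{C_n\kappa}{s_x}\Big(1+\frac{|z-x|}{s_x}\Big),\qquad z\in\R^n,\quad|x-y|\le c_ns_x.
\end{equation}
Fix $x_*\in U$ and put $r=r_{x_*}$. Every point of a compact set $F\subset U$ can be reached from $x_*$ in a bounded number of such steps inside a larger compact set. Consequently
\begin{equation}\label{cpt}
|r_x-r|\le C_F\,\kappa,\qquad x\in F.
\end{equation}

\begin{proposition}\label{Prig}
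Let $U=\Omega$ and $A>1$. If $\phi\in C_c^\infty(\Omega;\R^n)$ is supported in $\{s\le d\le As\}$, then
\begin{equation}\label{rig}
|(a-r,\phi)|\le C_A\,\kappa\,\|\phi\|_{5,s}.
\end{equation}
\end{proposition}

\begin{proof}
We first show that $|r_x-r|\le C\kappa/s_x$ on $K_x$. Put $d_2=\frac12\min\{d_0,d_*\}$. If $d(x)\ge d_2$, this is \eqref{cpt}. Otherwise consider the points
\[
x_k=\pi x+(1+c_n)^kd(x)N(\pi x),
\]
up to the first $k$ with $d(x_k)\ge d_2$. For $z\in K_x$ we have $|z-x_k|\le Cd(x_k)$. By \eqref{chain}, the $k$-th step changes the motion on $K_x$ by at most $C\kappa(1+c_n)^{-k}/d(x)$. We sum this geometric series and apply \eqref{cpt} at the last point.

It follows that \eqref{loc} remains true with $r$ in place of $r_x$, and with a constant depending on $\Omega$. The layer $\{s\le d\le As\}$ is covered by $C_As^{1-n}$ cubes $K_x$ with $s_x\simeq s$. There is a subordinate partition of unity with bounded $\|\cdot\|_{5,s}$ norms. Summing over the cubes gives \eqref{rig}.
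\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}

For (ii) we may assume $\kappa(a)<\infty$. Cover the support of $\na\chi$ by finitely many cubes $K_x$. By \eqref{loc} and \eqref{cpt},
\[
|(a-r,\na\chi)|\le C_{U,\chi}\,\kappa(a).
\]
Since $n\ge2$, the function $\chi$ is constant outside a ball. As $r$ is solenoidal in all of $\R^n$, we have $(r,\na\chi)=0$. This proves (ii).

For $i\ge1$, take $\chi$ equal to $1$ near the closure of the $i$-th hole and equal to $0$ near the rest of $\R^n\setminus\Omega$. Then $(a,\na\chi)=\Phi_i$ for every $a\in\cE(g)$. Since $\Phi_0=-\sum_{i\ge1}\Phi_i$, the lower bound in (i) follows from (ii).

For the upper bound, choose a point $y_i$ inside the $i$-th hole. Let $b_i$ be the multiple of $(x-y_i)/|x-y_i|^n$ with unit outward flux through $\Gamma_i$. Then $g-\sum_{i\ge1}\Phi_ib_i$ satisfies the flux condition. Since $\kappa^*$ is a seminorm, Proposition \ref{Pext} gives $\inf_{\cE(g)}\kappa^*\le\sum_{i\ge1}|\Phi_i|\kappa^*(b_i)$. \qed

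\section{Asymptotics of the cost and of the dissipation bound}\label{S4}

\subsection{Lower bound for the cost}

Let $a\in\cE(g)$ with $\kappa=\kappa(a)<\infty$, and let $r$ be the rigid motion of Proposition \ref{Prig}. Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Put $\zeta_\delta=\zeta(d/\delta)$.

\subsubsection{The innermost layer}

\begin{lemma}\label{Lin}
For all small $\delta$ and every $h\in C^\infty(\Gamma;\R^n)$,
\begin{align}
\Big|\int_\Gamma(g-r)\cdot h\Big|&\le C_h\big(\delta+\kappa/\delta+\delta^{1/2}\|\na a\|\big),\label{in1}\\
\int_{\{d<2\delta\}}|a-r|\,dx&\le C\big(\delta+\kappa+\delta^{3/2}\|\na a\|\big).\label{in2}
\end{align}
\end{lemma}

\begin{proof}
Write $w=a-r$ in normal coordinates. For almost every $z\in\Gamma$,
\[
\Big|w(z,0)-\int\delta^{-1}\zeta'(t/\delta)\,w(z,t)\,dt\Big|\le C\int_0^{2\delta}|\p_tw(z,t)|\,dt.
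\]
Multiply by $h$ and integrate over $\Gamma$. The averaged term becomes $(a-r,\phi)$, where $\phi$ is supported in $\{\delta\le d\le2\delta\}$ and $\|\phi\|_{5,\delta}\le C_h/\delta$. By \eqref{rig},
\[
\Big|\int_\Gamma(g-r)\cdot h\Big|\le C_h\big(\kappa/\delta+\delta^{1/2}\|\na a\|+\delta|r|\big).
\]
A rigid motion that vanishes on $\Gamma$ is zero. We let $h$ run through a basis of $\cR$ and absorb $\delta|r|$, obtaining
\[
|r|\le C\big(1+\kappa/\delta+\delta^{1/2}\|\na a\|\big).
\]
This proves \eqref{in1}. It also proves \eqref{in2}, because integration along normals gives $\int_{\{d<2\delta\}}|a|\le C(\delta+\delta^{3/2}\|\na a\|)$.
\end{proof}

\subsubsection{The flux carried by the remaining layers}

\begin{lemma}\label{Llog}
Let $\chi\in C^\infty(\overline\Omega)$ satisfy $\chi=\chi\circ\pi$ near $\Gamma$, and let $0<\tau<\Lambda$. For all sufficiently small $\delta$,
\[
(\Lambda-\tau)\,(a-r,\zeta_\delta\na\chi)\le\kappa\Big[\Big(\int_\Gamma|\na_\Gamma\chi|+C_0\tau\Big)\log\frac1\delta+C_{\tau,\chi}\Big].
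\]
Here $C_0$ depends only on $\Omega$, and the smallness of $\delta$ does not depend on $a$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $\tau$ and $\chi$, while $C_0$ may not.

\emph{Step 1: the test fields.} Choose $V\in X(\R^n_+)$ with $\|\na V\|=1$, for which the integral in \eqref{Lam} exceeds $\Lambda-\tau$. Let its support lie in $\{2t_0<x_n<t_1/2\}$, $t_0>0$. Put
\[
G=V\cdot\na V,\qquad T(t)=\int_{\R^{n-1}}(V_nV)(x',t)\,dx'=T_{\rm tan}(t)+T_n(t)e_n.
\]
Then $\int G(x',t)\,dx'=T'(t)$. After an orthogonal change of the variables $x'$, we have
\begin{equation}\label{T}
\int_0^\infty T_{\rm tan}'(t)\,\frac{dt}t=\int_0^\infty\frac{T_{\rm tan}(t)}{t^2}\,dt=\Lambda'e_1,\qquad\Lambda-\tau<\Lambda'\le\Lambda.
\end{equation}

Let $e=\na_\Gamma\chi/|\na_\Gamma\chi|$ where this is defined, and put $\beta=|\na_\Gamma\chi|\,\zeta(2|\na_\Gamma\chi|/\tau)$. Then $\beta$ and $\beta e$ are smooth on $\Gamma$, and
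\begin{equation}\label{beta}
0\le\beta\le|\na_\Gamma\chi|,\qquad|\beta e-\na_\Gamma\chi|\le\tau.
\end{equation}
Split $\beta$ into a finite sum of smooth $\beta_m\ge0$ with small supports. Near each support choose a smooth orthogonal matrix $O_m(z)$ with $O_me_1=e$ and $O_me_n=N$. For $z\in\operatorname{supp}\beta_m$ and $s\le s_0$, with $s_0<1$ small, the field
\[
v(x)=O_m(z)\,V\big(O_m(z)^T(x-z)/s\big)
\]
belongs to $X(\Omega)$, and $\|\na v\|^2=s^{n-2}$. Since $-Q_a(v)=(a-r,v\cdot\na v)$, the definition of $\kappa$ gives
\[
\int(a-r)\cdot O_mG\big(O_m^T(x-z)/s\big)\,dx\le\kappa s^{n-1}.
\]

\emph{Step 2: averaging along the wall.} Multiply by $s^{1-n}\beta_m(z)$, integrate over $\Gamma$, and sum over $m$. This gives $(a-r,F_s)\le\kappa\int_\Gamma\beta$, where
\[
F_s(x)=s^{1-n}\sum_m\int_\Gamma\beta_m(z)\,O_m(z)\,G\big(O_m(z)^T(x-z)/s\big)\,dS_z.
\]
The field $F_s$ is supported in $\{t_0s\le d\le t_1s\}$.

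To expand it, put $z_0=\pi x$ and $t=d(x)/s$. Write $\Gamma$ near $z_0$ as the graph $z=z_0+O_m(z_0)\big(sy,h(z_0,sy)\big)$, where $h$ is smooth and $h(z_0,y)=O(|y|^2)$. The $m$-th term of $F_s(x)$ becomes
\[
\int\beta_m(z)\,O_m(z)\,G\Big(O_m(z)^TO_m(z_0)\big(-y,\ t-s^{-1}h(z_0,sy)\big)\Big)\sqrt{1+|\na h(z_0,sy)|^2}\,dy.
\]
Here $y$ ranges over a fixed bounded set. The integral is a smooth function of $(z_0,t,s)$ up to $s=0$, where it equals $\beta_m(z_0)O_m(z_0)T'(t)$. Hence
\[
F_s=H_s+\beta\,T_n'(d/s)\,N+O(s),\qquad H_s=\sum_m\beta_mO_mT_{\rm tan}'(d/s),
\]
with the error measured in $\|\cdot\|_{5,s}$.

The normal term equals $\na\big(s\beta T_n(d/s)\big)$ up to another such error. This gradient has compact support in $\Omega$, so it is orthogonal to $a-r$. We bound the errors by \eqref{rig} and obtain
\begin{equation}\label{scale}
(a-r,H_s)\le\kappa\int_\Gamma\beta+C\kappa s.
\end{equation}

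\emph{Step 3: averaging over scales.} Put $\Theta(t)=\int_0^tT_{\rm tan}'(u)\,du/u$ and
\[
H=\int_\delta^{s_0}H_s\,\frac{ds}s=\sum_m\beta_mO_m\big(\Theta(d/\delta)-\Theta(d/s_0)\big).
\]
By \eqref{scale},
\begin{equation}\label{H}
(a-r,H)\le\kappa\Big(\log\frac1\delta\int_\Gamma\beta+C\Big).
\end{equation}
The field $H$ is supported in $\{t_0\delta\le d\le t_1s_0\}$ and satisfies $d^l|\na^lH|\le C$ for $l\le5$. By \eqref{T}, it equals $\Lambda'\beta e$ for $t_1\delta\le d\le t_0s_0$.

Split $H-\Lambda'\zeta_\delta\na\chi$ by a dyadic partition of unity in $d$. We get pieces $\phi_k$ supported in $\{2^{-k-1}\le d\le2^{-k+1}\}$, and one interior piece. At most $C_0\log(1/\delta)+C$ of the $\phi_k$ are nonzero, and all pieces have scaled norm at most $C$. Near $\Gamma$ we have $\na\chi=(\na_\Gamma\chi)\circ\pi+O(d)$. Thus \eqref{beta} gives, for all but $C$ values of $k$,
\[
\|\phi_k\|_{5,2^{-k}}\le C_0\tau+C2^{-k}.
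\]
Indeed, every derivative that does not fall on the dyadic cut-off gains a factor $2^{-k}$. Summing \eqref{rig} over the pieces yields
\[
\big|(a-r,H-\Lambda'\zeta_\delta\na\chi)\big|\le\kappa\Big(C_0\tau\log\frac1\delta+C\Big).
\]
Combine this with \eqref{H} and \eqref{beta}. Since the resulting upper bound is nonnegative, $\Lambda'$ may be replaced by $\Lambda-\tau$.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{T2}}

Since $\kappa\le\kappa^*$, it suffices to prove the upper bounds for $\kappa^*$ and the lower bounds for $\kappa$. The upper bounds are contained in Proposition \ref{Pext}.

Let $\chi$ be admissible in \eqref{m}, extended as in Lemma \ref{Llog}, and let $a\in\cE(g)$ satisfy $\kappa(a)\le\ve$. Then $\int_\Gamma\chi g_\perp=(a-r,\na\chi)$. Split the last integral with $\zeta_\delta$, where
\[
\delta=\Big(\frac{\ve}{1+\|\na a\|}\Big)^{2/3}.
\]
By \eqref{in2}, the part near the wall is $O(\ve^{2/3})$. Also
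\[
\log\frac1\delta\le\frac13\log(1+\|\na a\|^2)+C\log\frac1\ve.
\]
Lemma \ref{Llog} therefore gives
\[
(\Lambda-\tau)\int_\Gamma\chi g_\perp\le\frac{1+C_0\tau}3\,\ve\log(1+\|\na a\|^2)+o(1)\qquad(\ve\to0),
\]
uniformly in $a$. Take the infimum over $a$, and let $\ve\to0$ and then $\tau\to0$. The supremum over $\chi$ now gives $\liminf\ve\log(1+\cC(\ve))\ge3\Lambda\fm(g)$. This proves (i).

For (ii), let $h\ne0$ be the component of $g$ orthogonal to $\cR$ in $L^2(\Gamma)$. The left side of \eqref{in1} equals $\int_\Gamma|h|^2$, whatever $r$ is. Take $\delta=K\ve$ with $K$ large and fixed. For small $\ve$ we obtain $\ve^{1/2}\|\na a\|\ge c$. \qed

\subsection{The optimal background bound}

\begin{proof}[Proof of Theorem \ref{T3}]
The expression in braces in \eqref{D} equals
\[
\nu\|\na a\|^2+(2-\beta)\nu(\na a,\na v)-\beta(a\cdot\na a,v)-\big[(\beta-1)\nu\|\na v\|^2+\beta Q_a(v)\big].
\]
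If its supremum is finite, then the quadratic form in brackets is nonnegative, and so $\kappa(a)\le\nu$. The choice $v=0$ shows that the supremum is at least $\nu\|\na a\|^2$. Hence
\begin{equation}\label{low}
\cD(\nu)\ge\nu\,\cC(\nu).
\end{equation}

Conversely, suppose that $\kappa(a)\le(1-2\theta)\nu$ with $0<\theta<1/2$, and take $\beta=1/\theta$. The bracket is then at least $\nu\|\na v\|^2$. For any $r\in\cR$ we have $r\cdot\na r=-\frac12\na|r(x)|^2$, and therefore $(a\cdot\na a,v)=-(a\otimes a-r\otimes r,\na v)$. By Young's inequality,
\begin{equation}\label{up}
\cD(\nu)\le C_\theta\big(\nu\|\na a\|^2+\nu^{-1}\|a\otimes a-r\otimes r\|^2\big).
\end{equation}

Part (i) follows from \eqref{low} and Theorem \ref{T1}. The lower bounds in (ii) and (iii) follow from \eqref{low} and Theorem \ref{T2}. For the upper bound in (ii), use \eqref{up} with $r=0$ and Proposition \ref{Pext}(i) with $\ve=(1-2\theta)\nu$. Then let $\tau$ and $\theta$ tend to zero. For (iii), use \eqref{up} with $\theta=1/4$ and Proposition \ref{Pext}(ii).
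\end{proof}

\subsection{Periodic pipes and channels}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\cR_\#$ be the space of periodic rigid motions. Suppose first that $r\in\cR_\#$ is tangent to $\Gamma$ and has $\int r_1=1$. Apply the construction of Proposition \ref{Pext}(ii) with $g=0$. Here $W=0$ on $\Gamma$, so $\int\dv(\sigma W)=0$ and $\int a_1=1$. The proof of \eqref{up} gives $\cD_\#(\nu)\le C$.

Now suppose that no such motion exists. Then the functional $r\mapsto\int r_1$ on $\cR_\#$ vanishes on the kernel of $r\mapsto r_\perp$. So there is a smooth periodic $\chi$ with $\int r_1+\int_\Gamma\chi r_\perp=0$ for all $r\in\cR_\#$. The field $\vartheta=e_1+\na\chi$ satisfies
\begin{equation}\label{theta}
(a-r,\vartheta)=1\qquad\text{for every admissible }a\text{ and every }r\in\cR_\#.
\end{equation}

Let $a$ give a finite bound for some $\beta>0$. As in the proof of \eqref{low}, this bound is at least $\nu\|\na a\|^2$, and $-Q_a(v)\le\nu\|\na v\|^2$ for all test fields. Choose $d_*$ so small that balls of radius $d_*$ embed in $\R^n/\mathbb L$. A solenoidal field supported in such a ball has zero mean, so its periodic extension is a test field. Therefore \eqref{loc}--\eqref{cpt} hold with $\kappa=\nu$.

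For $l$ in a basis of $\mathbb L$, periodicity gives $r_{x_*+l}=r_{x_*}(\cdot-l)$. By \eqref{cpt}, $|(\na r_{x_*})l|\le C\nu$. Since $\cR_\#$ is the common kernel of the linear maps $r\mapsto(\na r)l$, there is $r\in\cR_\#$ with $|r-r_{x_*}|\le C\nu$. The proof of Proposition \ref{Prig}, carried out over one cell, gives \eqref{rig} for this $r$. Moreover $|r|\le C(\|a\|+\nu)$.

Split $\zeta_\delta\vartheta$ into $O(\log(1/\delta))$ dyadic layers and apply \eqref{rig} to each. On $\{d<2\delta\}$ use the Cauchy--Schwarz inequality. By \eqref{theta},
\[
1\le C_1\nu\log\frac1\delta+C\delta^{1/2}(\|a\|+\nu).
\]
Take $\delta=\exp(-1/(2C_1\nu))$. For small $\nu$ we obtain $\|a\|\ge e^{c/\nu}$. Since $a=0$ on $\Gamma$, Poincar\'e's inequality gives $\nu\|\na a\|^2\ge e^{c/\nu}$, with a smaller $c$.
\end{proof}

\end{document}
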